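\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Torus fibrations on Milnor fibers]
{A short construction of the Lefschetz fibrations
for cusp and simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya, Kodama, Mitsumatsu and Mori proved that the Milnor fibers of
$x^p+y^q+z^r+axyz$, where $1/p+1/q+1/r\leq 1$, can be deformed
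simultaneously, through convex symplectic submanifolds of $\C^3$, into
Lagrangian torus fibrations over the disk with $p+q+r$ Lefschetz
singularities. We give a short and elementary proof. One inequality controls
both the deformation and its boundary, and the Lefschetz charts are given by
a formula, so that no normal form theorem is needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the following theorem of Kasuya, Kodama,
Mitsumatsu and Mori \cite{KKMM}. Its full form, including the symplectic
assertions, is Theorem~\ref{main}.

\medskip
\noindent
{\bf Main Theorem}\quad
{\em For a cusp or simple elliptic singularity in $\C^3$, the fibers of the
Milnor fibration carry genus-one Lefschetz fibrations over the disk which
depend smoothly on the point of the base circle.}
\medskip

For a single Milnor fiber, a Lagrangian fibration of this kind also comes from
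the work of Hacking and Keating \cite{HK} on mirror symmetry. The only proof
of the parametric statement known to us is the one in \cite{KKMM}. There the
monomials $x^p$, $y^q$, $z^r$ are cut off outside cones around the coordinate
axes, and the map
$$g=|x|^2+e^{2\pi i/3}|y|^2+e^{4\pi i/3}|z|^2$$
is restricted to the deformed fibers. The size of the Milnor tube, the
symplectic condition, the regularity of $g$ and the convexity of the new
boundary are each checked by numerical estimates. The critical points are
recognized by a Hessian computation and Eliasson's normal form theorem
\cite{El} (see also \cite{Ch}).

We keep the map $g$ and the plan of cutting off the monomials. Three
observations replace the numerical estimates and the normal form theorem.
Put $N=(\overline{yz},\overline{zx},\overline{xy})$.
\begin{enumerate}
\item
We write every hypersurface as $axyz+P=0$ in a fixed ball, with $P$
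independent of $a$. On it we have $|P|^2\leq a^2\|N\|^3$. Hence, away from
$p+q+r$ points, the differential of $axyz$ dominates that of $P$ as
$a\to\infty$, whatever the cut-off functions are. This gives the symplectic
condition, the convexity and the Milnor tube together.
\item
We take the cut-off functions to be functions of $g$. Since $dg$ vanishes on
the complex line $\C N$, their derivatives do not enter the search for
critical points.
\item
Near the critical points on the $x$-axis we use the equation
$a(x/|x|)yz+\xi^p=w$, where $\xi=\sqrt{\Re g}\;x/|x|$, in place of
$axyz+x^p=w$. A change of the phase of $y$ then makes $g$ a quadratic map, up
to a change of coordinates in the disk.
\end{enumerate}

Besides $g$ and the general plan, we take from \cite{KKMM} the circle symmetry
which makes the fibers Lagrangian, and the description of the symplectic
normal plane in Lemma~\ref{linear}. The criterion for being symplectic in that
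lemma is Donaldson's \cite{D}. Cutting off monomials is familiar from the
tropical localization of Mikhalkin \cite{Mik} and Abouzaid \cite{Ab}. The
relation between $g$ and $xyz$ used in (2) underlies the fibration of $\C^3$
by Harvey and Lawson \cite{HL} (see also \cite{G}). The linear substitution
which ends the proof of Lemma~\ref{chart} is the standard identification of
the focus-focus model with the Lefschetz model.

In \S\ref{prelim} we fix the definitions and show that all choices of Milnor
fibers are deformations of one another. In \S\ref{construction} we state the
theorem in full and prove it. For its applications to K3 surfaces and to
foliations, see \cite{KKMM}.

\section{Singularities and their Milnor fibers}\label{prelim}

We write $v=(x,y,z)=(x_1,x_2,x_3)$ for a point of $\C^3$. The closed ball and
the sphere of radius $R$ about the origin are $B_R$ and $S_R$. The
\emph{axes} are the three complex coordinate axes.

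\subsection{The singularities}

Fix positive integers $(p,q,r)=(p_1,p_2,p_3)$ with
$\sigma=\frac1p+\frac1q+\frac1r\leq1$, so that $p_j\geq2$, and put
$$f=x^p+y^q+z^r+axyz .$$
If $\sigma<1$, we call $a\in\C$ \emph{admissible} when $a\neq0$; then $f$
defines a cusp singularity. If $\sigma=1$, we call $a$ admissible when the
origin is an isolated critical point; then $f$ defines a simple elliptic
singularity. In both cases only finitely many values of $a$ are excluded.
Every cusp or simple elliptic singularity in $\C^3$ is analytically equivalent
to one of these \cite{Kar,S}. As in \cite{KKMM}, we work with these normal
forms.

\subsection{Milnor fibrations}

\begin{definition}[Milnor triple]
Let $a$ be admissible and $R,\delta>0$. We call $(a,R,\delta)$ a
\emph{Milnor triple} if
\begin{enumerate}
\item[(i)] the origin is the only critical point of $f$ in
$B_R\cap\{|f|\leq\delta\}$,
\item[(ii)] $f^{-1}(0)$ is transverse to $S_\rho$ for $0<\rho\leq R$,
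\item[(iii)] $f^{-1}(w)$ is transverse to $S_R$ for $|w|\leq\delta$.
\end{enumerate}
The manifolds $f^{-1}(\delta e^{i\theta})\cap B_R$, $\theta\in S^1$, are then
the \emph{Milnor fibers}, and the bundle over $S^1$ which they form is the
\emph{Milnor fibration} \cite{M}.
\end{definition}

Call a point $v\neq0$ \emph{bad} if it is a critical point of $f$, or a point
of $f^{-1}(0)$ at which $f^{-1}(0)$ is tangent to $S_{\|v\|}$. Conditions (i)
and (ii) hold when $B_R$ contains no bad point.

\begin{lemma}\label{radius}
Let $a$ be admissible. If $\sigma=1$, there is no bad point. If $\sigma<1$,
every bad point satisfies $|a|\leq 8\,(2\|v\|)^{p(1-\sigma)}$.
\end{lemma}

\begin{proof}
At a bad point there is $\mu\in\C$ with
$\partial f/\partial x_j=\mu\bar x_j$ for all $j$, and either $\mu=0$ or
$f=0$. With $m=axyz$ this gives $p_jx_j^{p_j}+m=\mu|x_j|^2$. Dividing by $p_j$
and summing, we get
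$$f-(1-\sigma)m=\mu\sum_j|x_j|^2/p_j .$$
In either case $\mu=-\kappa m$ for some $\kappa\geq0$, and $\mu=0$ if
$\sigma=1$. For $\sigma=1$ the polynomial $f$ is weighted homogeneous, so its
isolated critical point is its only one. This proves the first claim.

For $\sigma<1$ we use $p_jx_j^{p_j}=-(1+\kappa|x_j|^2)m$. It shows that
$m\neq0$ and $|m|\leq p_j|x_j|^{p_j}\leq(2|x_j|)^{p_j}$. Hence
$|m|^\sigma\leq8|xyz|=8|m|/|a|$, and so
$|a|\leq8|m|^{1-\sigma}\leq8\,(2\|v\|)^{p(1-\sigma)}$.
\end{proof}

\begin{proposition}\label{path}
Any two Milnor triples are joined by a smooth path of Milnor triples.
\end{proposition}

\begin{proof}
Join the two values of $a$ by a path of admissible values. By
Lemma~\ref{radius}, a small ball $B_\e$ contains no bad point for any $a$ on
this path. Shrink the first radius to $\e$, move $a$, and enlarge $\e$ to the
second radius. Along this compact path of pairs $(a,R)$ condition (ii) holds,
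and one sufficiently small $\delta$ satisfies (i) and (iii). Since $\delta$
can be decreased freely in a Milnor triple, we obtain a piecewise smooth path,
which we reparametrize to be smooth.
\end{proof}

\subsection{Convex submanifolds and Lefschetz singularities}

Write $u\cdot u'=\sum u_ju'_j$. The standard symplectic form on $\C^3$ is
$\omega(u,u')=\Im(\bar u\cdot u')$. It has the primitive $\iota_Z\omega$,
where $Z(v)=v/2$. On a symplectic submanifold $X$, the Liouville vector field
$Z_X$ of this primitive is the $\omega$-orthogonal projection of $Z$ to $TX$.
A compact $X$ is \emph{convex} if $Z_X$ points strictly outward along
$\partial X$. If $X$ is complex, $Z_X$ is the gradient of $\|v\|^2/4$ on $X$.
Thus Milnor fibers are convex by (iii).

For a smooth function $F\colon\C^3\to\C$, let $\partial F$ and $\db F$ denote
the vectors $(\partial F/\partial x_j)_j$ and
$(\partial F/\partial\bar x_j)_j$.

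\begin{lemma}\label{linear}
Where $\|\partial F\|>\|\db F\|$, the map $F$ is a submersion, each level set
$X$ is symplectic, and
$$\|Z-Z_X\|\leq\frac{|dF(Z)|}{\|\partial F\|-\|\db F\|}.$$
\end{lemma}

\begin{proof}
Put $\alpha=\partial F$ and $\beta=\db F$, so that
$dF(u)=\alpha\cdot u+\beta\cdot\bar u$. For $c\in\C$, the vector
$n_c=c\bar\alpha-\bar c\beta$ satisfies
$$dF(n_c)=c\,(\|\alpha\|^2-\|\beta\|^2),\qquad
\omega(n_c,u)=\Im\big(\bar c\,dF(u)\big).$$
Hence $dF$ is onto, and $\C^3$ is the $\omega$-orthogonal direct sum of
$\ker dF$ and the plane $\{n_c\}$. So $\ker dF$ is symplectic, and
$Z-Z_X=n_c$ with $c=dF(Z)/(\|\alpha\|^2-\|\beta\|^2)$. Finally,
$\|n_c\|\leq|c|(\|\alpha\|+\|\beta\|)$.
\end{proof}

\begin{definition}[Lefschetz singularity]
A critical point of a map from an oriented $4$-manifold to an oriented surface
is a \emph{Lefschetz singularity} if the map reads $(u_1,u_2)\mapsto u_1u_2$
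in positively oriented smooth charts with values in $\C^2$ and $\C$.
\end{definition}

A complex linear substitution turns $u_1u_2$ into $u_1^2+u_2^2$. Symplectic
$4$-manifolds are oriented by $\omega^2$.

\section{Construction of the fibrations}\label{construction}

Put $\tau=e^{2\pi i/3}$, $D=\{\gamma\in\C\mid|\gamma|\leq2\}$ and
$$g(x,y,z)=|x|^2+\tau|y|^2+\tau^2|z|^2 .$$
The following statement contains Theorem~2.1 of \cite{KKMM} and its parametric
version, Remark~2.2 there.

\begin{theorem}\label{main}
For every Milnor triple there is a smooth family $X_{t,\theta}$
$(0\leq t\leq1,\ \theta\in S^1)$ of compact convex symplectic submanifolds of
$\C^3$ with the following properties.
\begin{enumerate}
\item The $X_{0,\theta}$ are the Milnor fibers. For each $t$, the
$X_{t,\theta}$ are distinct level sets of one function on one domain in
$\C^3$.
\item The map $g\colon X_{1,\theta}\to D$ has exactly $p+q+r$ critical points,
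and they are Lefschetz singularities. Its regular fibers are Lagrangian tori.
\item The boundary $\partial X_{1,\theta}$ is the union of the fibers over
$\partial D$, and these are regular.
\end{enumerate}
\end{theorem}

\begin{remark}
By a smooth family we mean a smooth fiber bundle over $[0,1]\times S^1$. So
$\bigcup_\theta X_{1,\theta}\to S^1$ is isomorphic to the Milnor fibration,
and the single map $g$ is a Lefschetz fibration on all of its fibers. This is
the Main Theorem.
\end{remark}

We shall use three properties of $g$. First,
\begin{equation}\label{sj}
s_j:=\Re(\tau^{1-j}g)=\tfrac12\big(3|x_j|^2-\|v\|^2\big)\leq|x_j|^2 .
\end{equation}
Second, $g$ is a submersion off the axes, because any two of $1,\tau,\tau^2$
span $\C$ over $\R$. Third, the vector field
$N=(\overline{yz},\overline{zx},\overline{xy})$, which vanishes exactly on the
axes, satisfies
\begin{equation}\label{N}
dg(cN)=0,\qquad d(xyz)(cN)=c\,\|N\|^2\qquad(c\in\C).
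\end{equation}
Indeed, $d|x_j|^2(cN)=2\Re(c\,\overline{xyz})$ does not depend on $j$, and
$1+\tau+\tau^2=0$.

A cyclic permutation of the coordinates multiplies $g$ by a power of $\tau$.
Everything below is symmetric under such permutations, the exponents being
permuted as well.

\subsection{The deformation}

From now on $a$ is a large positive number. Fix any smooth function
$\chi\colon\C\to[0,1]$ which equals $1$ near the ray $[1,\infty)$ and is
supported within distance $1/2$ of it. Put
$$\chi_j=\chi(\tau^{1-j}g),\qquad \xi_j=\sqrt{s_j}\;\frac{x_j}{|x_j|}.$$
The supports of $\chi_1,\chi_2,\chi_3$ are disjoint. On the support of
$\chi_j$ we have $|x_j|^2\geq s_j\geq1/2$, so $|x_j|$ and $\xi_j$ are smooth
near it. For $0\leq t\leq1$ and $|w|\leq1$, define smooth functions on $\C^3$
by
\begin{align*}
P&=(1-t)(x^p+y^q+z^r-w)
+t\sum_j\chi_j|x_j|\big(\xi_j^{p_j}-w\big)
-t\Big(1-\sum_j\chi_j\Big)w,\\
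F&=axyz+P .
\end{align*}
The function $P$ does not depend on $a$. Hence $P$ and its first derivatives
are bounded, independently of $a$, on the compact set
$$\Omega=\{(t,w,v)\mid 0\leq t\leq1,\ |w|\leq1,\ v\in B_4\}.$$

We move the hypersurface and its boundary at the same time. Put
$$V_{t,w}=\{v\in B_4\mid F=0\},\qquad
b_t=(1-t)\frac{\|v\|^2}{9}+t\,\frac{|g|}{2},$$
\begin{equation}\label{family}
X_{t,\theta}=V_{t,e^{i\theta}}\cap\{b_t\leq1\}.
\end{equation}
Then $X_{0,\theta}=f^{-1}(e^{i\theta})\cap B_3$. The coefficient of $-w$ in
$F$ is a positive function. So the equation $F=0$ can be written as $f_t=w$,
where $f_t$ is smooth and independent of $w$, and $f_0=f$.

For $|w|=1$, we call the $p+q+r$ points
$$(x,0,0),\ x^p=w;\qquad(0,y,0),\ y^q=w;\qquad(0,0,z),\ z^r=w$$
the \emph{nodes}.

\begin{lemma}\label{axes}
All zeros of $P$ on the axes lie in $B_1$. If $|w|=1$, they are exactly the
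nodes, and $dP=p_jx_j^{p_j-1}dx_j$ at a node on the $x_j$-axis.
\end{lemma}

\begin{proof}
On the $x$-axis we have $g=|x|^2$, $\chi_2=\chi_3=0$ and $\xi_1=x$. So
$$P=(1-t+t\chi_1|x|)(x^p-w)-t(1-\chi_1)w .$$
For $|x|\geq1$ we have $\chi_1=1$, and $P$ is a positive multiple of $x^p-w$.
For $|x|<1=|w|$ we have $\Re(\bar wP)<0$. This determines the zeros. Near a
node on the $x$-axis, $\chi_1=1$ and $\xi_1=x+O(|y|^2+|z|^2)$. Since
$q,r\geq2$, and since $|x|=1$ and $x^p=w$ at the node, the formula for $dP$
follows.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{key}
Let $K\subset\Omega$ be a compact set, independent of $a$, on which $N$ and
$P$ have no common zero. Then $\|\partial F\|-\|\db F\|\to\infty$ uniformly on
$K\cap\{F=0\}$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Choose $\e>0$ with $\max\{\|N\|,|P|\}\geq\e$ on $K$. Where $F=0$,
$$|P|^2=a^2\,|yz|\,|zx|\,|xy|\leq a^2\|N\|^3 .$$
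Hence $a\|N\|\geq\min\{\e a,(\e^2a)^{1/3}\}$ on $K\cap\{F=0\}$. The lemma
follows, because $\partial F=a\overline N+\partial P$ and $\db F=\db P$.
\end{proof}

\begin{theorem}\label{convex}
For large $a$, the sets \eqref{family} form a smooth family of compact convex
symplectic submanifolds, and $(a,3,1)$ is a Milnor triple.
\end{theorem}

\begin{proof}
We first show that $V_{t,w}$ is a regular level set and is symplectic when
$|w|=1$. Let $U\subset\Omega$ be the open set on which
$$\Big|x_j\frac{\partial P}{\partial x_j}-P\Big|>|x_j|\,\|\db P\|
\quad\text{for some }j .$$
It is independent of $a$, and it contains the nodes by Lemma~\ref{axes}. Where
$F=0$, the left-hand side equals $|x_j\,\partial F/\partial x_j|$. So
$\|\partial F\|>\|\db F\|$ on $U\cap\{F=0\}$. For large $a$,
Lemma~\ref{key} with $K=\{|w|=1\}\setminus U$ gives the same inequality at the
remaining points. Now Lemma~\ref{linear} applies.

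Next we locate the boundary, allowing any $|w|\leq1$. On $V_{t,w}$ we have
$|xyz|=|P|/a$. So for large $a$, every point of $V_{t,w}$ has a coordinate
with $3|x_j|^2\leq1$, and \eqref{sj} gives $\|v\|^2\leq1+2|g|$. Therefore, on
$V_{t,w}$,
$$\|v\|>3\ \Longrightarrow\ b_t>1,\qquad\quad
|g|<2\ \Longrightarrow\ b_t<1 .$$
Thus $X_{t,\theta}$ lies in $B_3$, away from $\partial B_4$, and $|g|\geq2$ on
$V_{t,w}\cap\{b_t=1\}$.

Since $|g|=\|v\|^2$ on the axes, Lemma~\ref{axes} shows that Lemma~\ref{key}
applies to $K=\Omega\cap\{|g|\geq2\}$. Moreover, where $F=0$, the quantity
$$dF(Z)=\tfrac32\,axyz+dP(Z)=dP(Z)-\tfrac32P$$
is bounded independently of $a$. By Lemma~\ref{linear}, the Liouville vector
field $Z_V$ of $V_{t,w}$ satisfies $\|Z-Z_V\|\to0$ uniformly on
$K\cap\{F=0\}$. The function $b_t$ is smooth near $K$ and independent of $a$,
and $db_t(Z)=b_t$ by homogeneity. Hence, for large $a$,
\begin{equation}\label{outward}
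db_t(Z_V)>0\quad\text{on }V_{t,w}\cap\{b_t=1\}.
\end{equation}
So $X_{t,\theta}$ is a compact convex symplectic submanifold. It and its
boundary are cut out transversely for every $(t,\theta)$, so the family is a
fiber bundle by Ehresmann's theorem.

Finally, \eqref{outward} with $t=0$ gives condition (iii) for $(a,3,1)$.
Conditions (i) and (ii) hold for large $a$ by Lemma~\ref{radius}.
\end{proof}

\subsection{The Lagrangian torus fibration}

In this subsection $t=1$, $w=e^{i\theta}$, and
$X=X_{1,\theta}=V_{1,w}\cap g^{-1}(D)$. Note that
$\partial X=X\cap g^{-1}(\partial D)$. By Lemma~\ref{axes}, $X$ meets the axes
exactly in the nodes. These lie over the interior points $1,\tau,\tau^2$
of~$D$.

\begin{theorem}\label{tori}
For large $a$ and all $\theta$, the map $g\colon X\to D$ is a submersion off
the nodes, and its fibers over $D\setminus\{1,\tau,\tau^2\}$ are Lagrangian
tori.
\end{theorem}

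\begin{proof}
Take a point of $X$ off the axes. By symmetry we may assume that
$\chi_2=\chi_3=0$ near it. There $P$ is a function of $g$ and $x$ alone:
\begin{equation}\label{local}
P=\chi(g)\,|x|\Big((\Re g)^{p/2}\frac{x^p}{|x|^p}-w\Big)-\big(1-\chi(g)\big)w .
\end{equation}
Off the support of $\chi_1$ we have $dP=0$. On this support, $|x|^2\geq1/2$,
so $\|N\|^2\geq|x|^2(|y|^2+|z|^2)\geq|yz|$. There the derivative of
\eqref{local} in $x$, with $g$ held fixed, is bounded by a constant $C$
independent of $a$ and $\theta$. Since $dg(cN)=0$ and
$dx(cN)=c\,\overline{yz}$, in both cases we obtain
$|dP(cN)|\leq C|c|\,\|N\|^2$. By \eqref{N},
$$|dF(cN)|\geq(a-C)\,|c|\,\|N\|^2 .$$
For $a>C$ it follows that $\C^3=TX\oplus\C N$. As $dg$ is onto and vanishes on
$\C N$, its restriction to $TX$ is onto.

By \eqref{local}, the vector field $W=(0,iy,-iz)$ preserves both $g$ and $F$
near our point. So it is tangent to the fiber of $g|_X$, and it is nonzero.
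The form $\omega(W,\cdot)=-d(\Im g)/\sqrt3$ vanishes on the fiber. Since the
fiber has dimension two, it is Lagrangian.

By Ehresmann's theorem, $g|_X$ is a fiber bundle over the connected set
$D\setminus\{1,\tau,\tau^2\}$. Its fiber over $0$ is
$\{|x|=|y|=|z|,\ axyz=w\}$, which is a torus.
\end{proof}

It remains to examine the nodes. The factors $|x_j|$ and the functions $\xi_j$
were put into $P$ for this step.

\begin{lemma}\label{chart}
Every node is a Lefschetz singularity of $g|_X$.
\end{lemma}

\begin{proof}
Near a node on the $x$-axis, let $\eta$ be the smooth square root of
$\xi_1^p/w$ which equals $1$ at the node. Then $|\eta|^2=(\Re g)^{p/2}$, and
the equation of $X$ is
$$axyz+w|x|(\eta^2-1)=0 .$$
Change the phase of $y$ by putting
$$Y=-\frac{x}{w|x|}\cdot\frac{\bar\eta+1}{\eta+1}\cdot y .$$
The equation becomes
$aYz=(\eta-1)(\bar\eta+1)=|\eta|^2-1+2i\Im\eta$. Since $|Y|=|y|$, on $X$ we
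have
$$a\Re(Yz)=(\Re g)^{p/2}-1,\qquad |Y|^2-|z|^2=\tfrac{2}{\sqrt3}\Im g .$$
Hence the functions $u_1=Y-i\bar z$ and $u_2=\overline Y-iz$ satisfy
$$u_1u_2=|Y|^2-|z|^2-2i\Re(Yz)=\psi(g),$$
where
$$\psi(\gamma)=\tfrac{2}{\sqrt3}\Im\gamma
-\tfrac{2i}{a}\big((\Re\gamma)^{p/2}-1\big).$$

We check that these are positively oriented charts. The Jacobian of $\psi$ at
$\gamma=1$ is $2p/(\sqrt3\,a)>0$. By Lemma~\ref{axes}, the tangent space of
$X$ at the node is the complex $(y,z)$-plane, and there $dY$ is $dy$ times a
complex number of modulus one. So $(Y,z)$ is a positive chart on $X$. The map
$(Y,\bar z)\mapsto(u_1,\bar u_2)=(Y-i\bar z,\,Y+i\bar z)$ is a complex linear
isomorphism, and each of the two conjugations reverses the orientation. So
$(u_1,u_2)$ is a positive chart as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $a$ so large that Theorems~\ref{convex} and~\ref{tori} hold. By
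Proposition~\ref{path}, a path of Milnor triples leads from the given triple
to $(a,3,1)$. Their Milnor fibers form a smooth family of convex symplectic
submanifolds. Follow it by the family \eqref{family}, reparametrizing both to
be stationary near the junction. Property (1) holds by construction.
Properties (2) and (3) follow from Theorem~\ref{tori} and Lemma~\ref{chart}.
\end{proof}

\end{document}
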